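\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\bE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sX}{\mathsf X}
\newcommand{\sH}{\mathsf H}
\newcommand{\sa}{\mathsf a}
\newcommand{\sh}{\mathsf h}
\newcommand{\sv}{\mathsf v}
\newcommand{\fq}{\mathfrak q}
\newcommand{\e}{\epsilon}
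\newcommand{\vt}{\vartheta}
\newcommand{\tM}{\widetilde M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Quantum Joyce structures and refined Donaldson-Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joyce structures are designed to encode Donaldson-Thomas invariants in a solution of Pleba\'nski's heavenly equations. We construct their analogues for refined invariants. For every space of quadratic differentials on the Riemann sphere with poles of odd orders $\geq 3$, we show that the Pleba\'nski function has an exact quantisation $W^{(0)}+\hbar^2W^{(1)}$ which solves the Moyal-deformed heavenly equations. We prove that the resulting pencil of connections has canonical flat sections on half-planes, that these generate a quantum torus, and that they jump by quantum dilogarithms. This solves, to all orders in $\hbar$, the jump and asymptotic conditions of the quantum Riemann-Hilbert problem of Barbieri, Bridgeland and Stoppa for infinitely many coupled BPS structures, including those of the $A_{2d}$ and Kronecker quivers. We give explicit formulae in the Painlev\'e I and III$_3$ cases.
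\end{abstract}

\maketitle

\section{Introduction}

A Joyce structure on a complex manifold $M$ is a pencil of flat, symplectic, non-linear connections on a bundle of complex tori over $M$. Locally it is given by a single solution of the second heavenly equations, called the Pleba\'nski function. Bridgeland \cite{Br1} introduced the notion in order to encode the Donaldson-Thomas (DT) invariants of a three-dimensional Calabi-Yau (CY$_3$) category. The manifold $M$ should be the space of stability conditions, and the Stokes data of the pencil should be the wall-crossing automorphisms of Kontsevich and Soibelman \cite{KS}.

The main examples, those of class $S[A_1]$, live on spaces of quadratic differentials and are built from isomonodromy. Bridgeland and Masoero \cite{BM} treated Painlev\'e I and matched its Stokes data with the DT invariants of the $A_2$ quiver. Holomorphic differentials were treated in \cite{Br2}, a single pole of odd order in \cite{DM}, and Painlev\'e II and III$_3$ by Bridgeland and Del Monte \cite{BDM}. Moy \cite{Moy} then dealt with several poles of odd order on the sphere. Tulli \cite{Tu} has begun to study the Stokes data of a general Joyce structure.

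Numerical DT invariants are specialisations of refined invariants, whose wall-crossing automorphisms act on a quantum torus. Barbieri, Bridgeland and Stoppa \cite{BBS} posed the corresponding quantum Riemann-Hilbert problem. They solved it for finite \emph{uncoupled} BPS structures, in which the active classes have zero Euler pairing with one another, and Chuang \cite{Ch} treated the resolved conifold, which is also uncoupled. Alexandrov and Bendriss \cite{AB} rewrote the general problem as a system of integral equations involving the Moyal product. We know of no coupled example in which a solution holomorphic in the spectral parameter, or a refined counterpart of the Joyce structure, has been constructed.

In this paper we construct both, for all spaces of quadratic differentials on $\mathbb P^1$ whose poles have odd orders $\geq 3$. We show that one correction term makes the Pleba\'nski function a solution of the Moyal deformation \cite{St,Ta} of the heavenly equations. We then show that this solution determines canonical flat sections, and that their jumps are the refined wall-crossing automorphisms. Thus the refined invariants can be recovered from the quantum Pleba\'nski function alone.

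The results have three limitations. The flat sections are analytic in all other variables but are formal series in $\hbar$. The growth condition at infinity in \cite{BBS} is proved only for the $A_{2d}$ quivers, and only along a Lagrangian submanifold of each torus. Poles of even order and curves of positive genus are not treated.

The construction starts from the fact that the BPZ equations \cite{BPZ} quantise isomonodromy, with a second kind of degenerate field supplying a quantum Lax operator; see \cite{Te,NY}, and \cite{GT,HNNT} for irregular singularities. The relation between WKB analysis and cluster co-ordinates comes from \cite{GMN,IN,Al}, and the non-commutative Pl\"ucker relation from \cite{BR}. Stokes matrices with non-commuting entries have been studied in another setting by Xu \cite{Xu}. Our main new tool is an averaging argument along closed orbits in the torus fibres. It shows that a flat section is determined by its leading asymptotics, so that the quantum torus relations need no computation.

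\subsection*{Plan of the paper}
Section \ref{sec:PI} illustrates the idea for Painlev\'e I, and Section \ref{sec:results} states the results. Section \ref{sec:BPZ} sets up the quantum isomonodromy equations, and Section \ref{sec:W} turns them into a quantum Joyce structure. Its flat sections are constructed in Section \ref{sec:flat} and their jumps are computed in Section \ref{sec:wall}. Section \ref{sec:ex} returns to the Painlev\'e examples.

\section{The quantum Painlev\'e I Joyce structure}\label{sec:PI}

We use the notation of \cite[Section 2]{BDM}. The base parameterises the cubics $Q_0=x^3+tx+H$ with distinct roots. A fibre has co-ordinates $(q,r)$, and we put $y^2=Q_0(x)$ and $p^2=Q_0(q)$. The linear co-ordinates on the torus are
\begin{equation}\label{PItheta}
\theta_t=\int^q\frac{dx}{2y},\qquad \theta_H=-2pr-\int^q\frac{x\,dx}{2y}.
\end{equation}
The Painlev\'e flow is generated by $P^2-\e^{-2}(q^3+tq)$, where $P=r+\e^{-1}p$.

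There are two natural ways to quantise. The quantum Painlev\'e equation asks for $[q,r]=\hbar$, whereas refined DT theory asks for the Moyal product $\star$ in the variables $(\theta_H,\theta_t)$. These are compatible, because $q$ depends only on $\theta_t$ and $r$ is affine in $\theta_H$. One finds
\[
P\star P-\e^{-2}(q^3+tq)=\e^{-2}H+2\e^{-1}pr+r^2-\hbar^2\,\frac{(3q^2+t)^2}{16p^4}.
\]
The terms involving $\e$ are uncorrected, so the flows keep the shape required of a Joyce structure. The last term changes the Pleba\'nski function by $\hbar^2W^{(1)}$, where
\begin{equation}\label{W1PI}
W^{(1)}=-\frac{3q^2+t}{48p^3}+\frac{9Hq^2+2t^2q+6tH+18Hp^2r}{4(4t^3+27H^2)\,p}.
\end{equation}
This is proved in Section \ref{sec:ex}. Our main theorem says that this correction replaces the dilogarithms in the Stokes data by quantum dilogarithms, to all orders in $\hbar$.

\section{Statement of results}\label{sec:results}

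\subsection{Quadratic differentials and opers}

Fix odd integers $m_i=2k_i-1\geq3$ for $1\le i\le l$. Assume that $d=\sum k_i-3$ is positive and put $n=2d$. Let $\tM$ be the space of quadratic differentials $Q_0(x)\,dx^{\otimes2}$ on $\mathbb P^1$ with simple zeros, with poles $x_i$ of orders $m_i$, and with neither a zero nor a pole at $\infty$. Let $M$ be its quotient by M\"obius transformations.

The spectral curve $\Sigma$, given by $y^2=Q_0(x)$, has genus $d$. Let $\Sigma^0\subset\Sigma$ be the complement of the points $x_i$. The anti-invariant homology $\Gamma=H_1(\Sigma^0,\Z)^-$ is a sublattice of finite index in $H_1(\Sigma,\Z)$, and carries the intersection form $\la-,-\ra$. Put $z(\gamma)=\oint_\gamma y\,dx$. If $\gamma_1,\dots,\gamma_n$ is a basis of $\Gamma$, the $z_i=z(\gamma_i)$ are local co-ordinates on $M$ \cite[Theorem 4.12]{BS}.

A point of the space $X\to\tM$ consists of $Q_0$ and $d$ unordered triples $(q_j,p_j,r_j)\in\C^3$, where the $q_j$ are distinct, are not zeros or poles of $Q_0$, and $p_j^2=Q_0(q_j)$. We put
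\[
\Pi(x)=\prod_i(x-x_i)^{k_i},\qquad U(x)=\prod_j(x-q_j).
\]
There are unique rational functions $Q_1,Q_2$ which are $O(x^{-4})$ at infinity, have poles of order at most $k_i$ at $x_i$, satisfy
\[
Q_1=-\frac{p_j}{x-q_j}+2p_jr_j+O(x-q_j),\qquad Q_2=\frac{3}{4(x-q_j)^2}-\frac{r_j}{x-q_j}+r_j^2+O(x-q_j),
\]
and have no other poles. Indeed, the functions $f/\Pi$ with $\deg f<d$ are freely determined by their values at the $q_j$. As in \cite[Section 4.2]{BDM} we consider the equation and the differential
\begin{equation}\label{oper}
\Psi''=Q\,\Psi,\qquad Q=\e^{-2}Q_0+\e^{-1}Q_1+Q_2,\qquad \theta=-\frac{Q_1\,dx}{2y}.
\end{equation}
The periods $\theta(\gamma)$ are computed on anti-invariant cycles avoiding the poles of $\theta$, so that $e^{\theta(\gamma)}$ is well-defined for $\gamma\in\Gamma$. Put $\theta_i=\theta(\gamma_i)$. By Lemma \ref{fibres} below, each fibre of $X$ is a dense open subset of a finite cover of the torus $\Hom(\Gamma,\C^*)$. The cover is trivial if $l=1$.

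\subsection{Quantum Joyce structures}

Put $\eta_{ij}=2\pi i\la\gamma_i,\gamma_j\ra$ and $\fq=e^{\pi i\hbar}$. Let $\cA$ be the sheaf $\mathcal O_X[[\hbar]]$ with the fibrewise Moyal product
\[
f\star g=\exp\Big(\frac\hbar2\sum_{i,j}\eta_{ij}\frac{\partial}{\partial\theta_i}\frac{\partial}{\partial\theta'_j}\Big)f(\theta)g(\theta')\Big|_{\theta'=\theta}.
\]
Thus $e^{\theta(\alpha)}\star e^{\theta(\beta)}=\fq^{\la\alpha,\beta\ra}e^{\theta(\alpha+\beta)}$. The central sections are those pulled back from $\tM$. By a \emph{constant} we mean an element of $\C[[\hbar]]$. The group $\C^*$ acts by
\begin{equation}\label{scale}
(Q_0,q,p,r,\e)\mapsto(\lambda^2Q_0,\,q,\,\lambda p,\,r,\,\lambda\e).
\end{equation}
For $\lambda$ near $1$ this rescales $z$ and fixes $\theta$. For $\lambda=-1$ it preserves each fibre and reverses the sign of $\theta$.

\begin{defn}
A \emph{quantum Joyce structure} on $X$ is a family of connections $\nabla^\e$ on $\cA$ over $\tM$, invariant under \eqref{scale}, which locally has the form
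\begin{equation}\label{flows}
\nabla^\e_i=\frac{\partial}{\partial z_i}+\frac1\e\frac{\partial}{\partial\theta_i}+\frac1\hbar[W_i,-]_\star,\qquad W_i=\frac{\partial W}{\partial\theta_i},
\end{equation}
where $W=W(z,\theta;\hbar)$ satisfies the Moyal-deformed heavenly equations
\begin{equation}\label{heaven}
\frac{\partial W_i}{\partial z_j}-\frac{\partial W_j}{\partial z_i}=\frac1\hbar[W_i,W_j]_\star.
\end{equation}
Along the M\"obius orbits $\nabla^\e$ is the derivative at fixed $(z,\theta)$.
\end{defn}

At $\hbar=0$ these are the flows and equations of a Joyce structure \cite[Section 3.1]{BDM}. Periodicity is expressed by the fact that $\nabla^\e$ is defined on $X$.

\begin{theorem}\label{thmA}
There is a quantum Joyce structure on $X$ with the following properties.
\begin{itemize}
\item[(i)] $W=W^{(0)}+\hbar^2W^{(1)}$, with $W^{(0)}$ and $W^{(1)}$ independent of $\hbar$.
\item[(ii)] On each fibre the $W_i$ are rational functions of $(q_j,p_j,r_j)$.
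\item[(iii)] At $\hbar=0$ the flows \eqref{flows} are the isomonodromic flows of \eqref{oper}.
\end{itemize}
\end{theorem}

The proof shows that the Moyal bracket in \eqref{heaven} is a finite sum, so these equations also hold for every numerical value of $\hbar$.

\subsection{Stokes data}

A trajectory of phase $\vt$ is a maximal curve on which $e^{-i\vt}y\,dx$ is real. It is a saddle connection if both of its ends are zeros of $Q_0$. Let $X_\vt\subset X$ be the open subset where $\vt$ is \emph{saddle-free}, meaning that there is no saddle connection of phase $\vt$. The trajectories then determine a triangulation $T$ and a basis $(\gamma_e)_{e\in T}$ of $\Gamma$, as recalled in Section \ref{sec:traj}. Put
\[
\bH_\vt=\{\e\in\C^*:\operatorname{Re}(e^{i\vt}/\e)>0\},\qquad \bE(x)=\prod_{k\ge0}(1+\fq^{2k+1}x)^{-1}.
\]
The quantum dilogarithm $\bE$ will only be used to abbreviate finite products.

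A section of $\cA$ depending on $\e$ is \emph{flat} if $\nabla^\e$ kills it, and \emph{homogeneous} if it is invariant under \eqref{scale} for $\lambda>0$. Meromorphy and convergence always refer to each coefficient of $\hbar$ separately. Limits $\e\to0$ are taken in closed subsectors of $\bH_\vt$, locally uniformly on $X$.

\begin{theorem}\label{thmB}
Let $\nabla^\e$ be the quantum Joyce structure of Theorem \ref{thmA}.
\begin{itemize}
\item[(i)] For $\gamma\in\Gamma$ there is a unique homogeneous flat section $\sX^\vt_\gamma$, meromorphic on $X_\vt\times\bH_\vt$, such that
\[e^{z(\gamma)/\e}\,\sX^\vt_\gamma\to e^{\theta(\gamma)}\quad\text{as }\e\to0.\]
\item[(ii)] These sections satisfy $\sX^\vt_\alpha\star\sX^\vt_\beta=\fq^{\la\alpha,\beta\ra}\sX^\vt_{\alpha+\beta}$. They are unchanged as $\vt$ varies through saddle-free phases.
\item[(iii)] Suppose $Q_0$ has exactly one saddle connection of phase $\vt$. Suppose it joins distinct zeros, and let $\gamma$ be its class, with $z(\gamma)\in e^{i\vt}\R_{>0}$. Put $\sX^\pm=\sX^{\vt\pm\delta}$ for small $\delta>0$. Then
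\[\sX^+_\beta=\bE(\sX^-_\gamma)^{-1}\star\sX^-_\beta\star\bE(\sX^-_\gamma).\]
That is, if $\la\beta,\gamma\ra=N\geq0$ then $\sX_\beta^+=\sX^-_\beta\star\prod_{k=1}^N(1+\fq^{1-2k}\sX^-_\gamma)$, with all products taken in $\cA$.
\item[(iv)] Let $\vt_1,\vt_2$ be any saddle-free phases for $Q_0$ with $|\vt_1-\vt_2|<\pi$, and let $T_1,T_2$ be their triangulations. On $\bH_{\vt_1}\cap\bH_{\vt_2}$ the two collections $(\sX^{\vt_i}_{\gamma_e})_{e\in T_i}$ are related by the composite of the quantum mutations \eqref{mutation} along any sequence of flips from $T_1$ to $T_2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmC}
Suppose $l=1$, and let $Y\subset X$ be the locus
\begin{equation}\label{Y}
r_j=\frac{d+2}{2(q_j-x_1)}-\frac12\sum_{k\neq j}\frac1{q_j-q_k}.
\end{equation}
At each point of $Y\cap X_\vt$, each coefficient of $\sX^\vt_\gamma$ is bounded by a power of $|\e|$ as $\e\to\infty$ in $\bH_\vt$.
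\end{theorem}

For Painlev\'e I, with the pole moved to infinity, $Y$ is the locus $r=0$.

\subsection{Relation to refined DT theory}

By \cite{BS}, the space $M$ is a quotient of a space of stability conditions on a CY$_3$ category, with charge lattice $\Gamma$ and central charge $z$. A saddle connection as in (iii) corresponds to a rigid stable object. Its refined invariant is $1$, and its direct sums have motivic generating series $\bE$. So (iii) is the jump condition of \cite{BBS}, and (i) is their condition at $\e=0$.

If $l=1$ the category is that of the $A_{2d}$ quiver. A generic point of $M$ then has finitely many active rays, all of the type in (iii). If $l>1$ a sector can contain infinitely many active rays. The refined wall-crossing automorphism of such a sector is the quantum cluster transformation appearing in (iv); see \cite[Section 8.4]{KS} and \cite{Ke}. This interpretation is not used in the proofs.

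\section{Quantum isomonodromy}\label{sec:BPZ}

In this section $\kappa$ is a parameter, which will later be set equal to $-\hbar$.

\subsection{Polar parts}

Let $y_i$ be the sum of the terms with exponent $\le-\frac32$ in the expansion of $y$ in half-integral powers of $x-x_i$. The collections $(x_i,\pm y_i)$ form a manifold $B$ of dimension $d+3$, and there is a map $\tM\to B$. Put $R=\sum y_i^2$. Then $Q_0-R$ has poles of order at most $k_i$.

A vector field $\xi(x)\partial_x$, holomorphic near the $x_i$, moves these points and the 1-forms $y_i\,dx$. It therefore induces a vector field $\xi_B$ on $B$, with
\[
\xi_B(x_i)=\xi(x_i),\qquad \xi_B(y_i)=-\big((\xi y_i)_-\big)'.
\]
Here a subscript $\pm$ selects the positive or negative powers of $x-x_i$. The map $\xi\mapsto\xi_B$ respects brackets. Taking $\xi=(x-x_i)^j$ and looking at leading terms shows that it identifies germs of vector fields modulo $\Pi$ with the tangent space of $B$. Define
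\[
\mu(\xi)=\sum_i\Res_{x_i}\xi R\,dx,\qquad \cL(\xi)=\xi_B-\kappa^{-1}\e^{-2}\mu(\xi).
\]
Then $\cL$ also respects brackets. Indeed, working at one pole with $f=\xi y_i$ and $g=\tilde\xi y_i$, we have
\[
\xi_B\,\mu(\tilde\xi)-\tilde\xi_B\,\mu(\xi)=2\Res(f_+g_-'-g_+f_-')=\Res(fg'-gf')=\mu([\xi,\tilde\xi]).
\]

Put $\xi_u(x)=1/(u-x)$, so that $\mu(\xi_u)=R(u)$. In local co-ordinates $t_a$ on $B$ write $(\xi_u)_B=\sum_a\phi_a(u)\,\partial/\partial t_a$. The $\phi_a$ form a basis of the functions $f/\Pi$ with $\deg f\le d+2$, and $\xi_B(t_a)=\sum_i\Res_{x_i}\xi\phi_a\,dx$.

\subsection{The BPZ system}

Let $I$ be either $\{1,\dots,d\}$ or $\{0,1,\dots,d\}$. Put $u_j=q_j$ and $\kappa_j=\kappa$ for $j\geq1$, and put $u_0=x$ and $\kappa_0=\kappa^{-1}$. Set $\partial_j=\partial/\partial u_j$ and $\Delta_j=-\frac12-\frac{3}{4\kappa_j}$. For $j\in I$, and for polynomials $\xi$ of degree at most $2$, define
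\begin{align*}
D_j&=\kappa_j\partial_j^2+\cL(\xi_{u_j})+\sum_{k\in I\setminus j}\big(\xi_{u_j}(u_k)\partial_k+\Delta_k\,\xi_{u_j}'(u_k)\big),\\
N_\xi&=\cL(\xi)+\sum_{k\in I}\big(\xi(u_k)\partial_k+\Delta_k\,\xi'(u_k)\big).
\end{align*}
We call the $D_j$ and $N_1,N_x,N_{x^2}$ the \emph{generators}. The last relation below is familiar from \cite{Du}.

\begin{lemma}\label{comm}
We have $[N_\xi,N_{\tilde\xi}]=N_{[\xi,\tilde\xi]}$, and
\[
[N_\xi,D_j]=-2\xi'(u_j)D_j+\tfrac32\xi''N_1,\qquad [D_i,D_j]=\frac{2}{(u_i-u_j)^2}(D_i-D_j).
\]
\end{lemma}

\begin{proof}
The first relation is clear. The second follows from
\begin{gather*}
[\xi(u_j)\partial_j+\Delta_j\xi'(u_j),\kappa_j\partial_j^2]=-2\xi'(u_j)\kappa_j\partial_j^2+\tfrac32\xi''\partial_j,\\
\xi(u)\partial_u\xi_u+[\xi,\xi_u]=-2\xi'(u)\xi_u+\tfrac32\xi''.
\end{gather*}
For the third put $u=u_i$, $v=u_j$ and $s=u-v$. The identity
\[[\xi_u,\xi_v]=2s^{-2}(\xi_u-\xi_v)-s^{-1}(\partial_u\xi_u+\partial_v\xi_v)\]
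shows that the terms acting on $B$ and on the other points agree. The remaining difference between the two sides is
\[
-\frac{(2\kappa_i+4\kappa_i\Delta_i+3)\partial_i+(2\kappa_j+4\kappa_j\Delta_j+3)\partial_j}{s^3}+\frac{(6\kappa_i+4)\Delta_i-(6\kappa_j+4)\Delta_j}{s^4}.
\]
The first numerator vanishes by the definition of $\Delta_j$. The second vanishes because $(6\kappa_j+4)\Delta_j=-3\kappa-3\kappa^{-1}-\frac{13}2$ for every $j$.
\end{proof}

\subsection{Hamiltonians and Lax operator}

Let $\chi$ be a vector field on $B$. There is a unique vector field $\beta_\chi(x)\partial_x$ on $\mathbb P^1$, regular except for simple poles at the $q_j$, such that $(\beta_\chi)_B=-\chi$. This holds because the line bundle $T_{\mathbb P^1}(\sum q_j-\sum k_ix_i)$ has degree $-1$. Expand
\[\beta_\chi=\frac{g_j}{x-q_j}+b_j+c_j(x-q_j)+\cdots,\]
put $P_j=\kappa\,\partial/\partial q_j$, and define
\begin{equation}\label{ham}
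H_\chi=-\e^{-2}\mu(\beta_\chi)+\sum_{j=1}^d\big(-g_jP_j^2+b_jP_j+\kappa\Delta_jc_j\big),\qquad \cB_\chi=\beta_\chi(x)\partial_x+\Delta_0\beta'_\chi(x).
\end{equation}
We can write $-\beta_\chi=\sum g_j\xi_{q_j}+\xi$ with $\xi$ quadratic. For the two choices of $I$, the combination $\sum_{j\geq1}g_jD_j+N_\xi$ is then respectively
\[
\cD_\chi=\chi-\kappa^{-1}H_\chi,\qquad \cD^+_\chi=\cD_\chi-\cB_\chi.
\]
We use the subscript $a$ for $\chi=\partial/\partial t_a$. Eliminating the $t$-derivatives from $D_0$ gives the Lax operator
\begin{equation}\label{Ldef}
L=\kappa D_0-\kappa\sum_a\phi_a(x)\cD_a^+.
\end{equation}
Put $\rho=U/\Pi$ and $\sigma=\rho'/\rho$. The characterisation of $\beta_\chi$ gives $\sum_a\phi_a(u)\beta_a(x)=\big(\rho(u)/\rho(x)-1\big)/(u-x)$. Hence
\begin{gather}
L=\partial_x^2+\kappa\sigma\partial_x+\tfrac12\kappa\Delta_0(\sigma'-\sigma^2)-\hat Q,\label{L}\\
\hat Q=\e^{-2}R-\sum_a\phi_a(x)H_a-\sum_{j=1}^d\Big(\frac{1}{x-q_j}P_j+\frac{\kappa\Delta_j}{(x-q_j)^2}\Big).\notag
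\end{gather}
For quadratic $\xi$ we have $\beta_{\xi_B}=-\xi$, and so the residues of $\xi\hat Q\,dx$ in $\C$ sum to zero. Thus $\hat Q=O(x^{-4})$ at infinity.

\begin{prop}\label{compat}
The operators $\cD_a$ commute. Moreover $[\cD_a^+,L]=A_aL$, where $A_a$ is a differential operator involving no $t$-derivatives.
\end{prop}

\begin{proof}
The generators involve $t$-derivatives only through first-order terms. So by Lemma \ref{comm}, the commutator of two combinations of generators with function coefficients is a combination of generators whose left coefficients are operators without $t$-derivatives. In particular $[\cD_a^+,L]=\sum_bA_{ab}\cD_b^+ +A_aL$ with coefficients of this kind. The left side contains no $t$-derivatives, so $A_{ab}=0$. The same argument applies to $[\cD_a,\cD_b]$.
\end{proof}

\subsection{The symmetry $\kappa\mapsto-\kappa$}

Take $I=\{1,\dots,d\}$ and list the generators as $G_1,\dots,G_{d+3}$. Let $\phi_{\alpha a}$ be the coefficient of $\partial/\partial t_a$ in $G_\alpha$. Write $(g_{a\alpha})$ for the inverse matrix, so that $\cD_a=\sum g_{a\alpha}G_\alpha$, and put $J=\det(\phi_{\alpha a})$. Let $*$ be the formal adjoint in the variables $(t,q)$ combined with $\kappa\mapsto-\kappa$. This anti-automorphism fixes $q_j$ and $P_j$.

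\begin{lemma}\label{even}
The operator $J^{1/2}\,\kappa\cD_a\,J^{-1/2}$ is $*$-invariant up to the addition of a function on $B$.
\end{lemma}

\begin{proof}
Write the relations of Lemma \ref{comm} as $[G_\alpha,G_\beta]=\sum c_{\alpha\beta}^\gamma G_\gamma$, and put $\tau_\alpha=\sum_\beta c_{\alpha\beta}^\beta$. Let $\xi_\alpha$ be the vector field on $\mathbb P^1$ defining $G_\alpha$, and let $V_\alpha$ be the first-order part of $G_\alpha$. Then $\tau_\alpha=-2\sum_k\xi_\alpha'(q_k)$, where $k=j$ is omitted if $G_\alpha=D_j$. Since $(\kappa\Delta_k)^*=\kappa\Delta_k+\kappa$, we get
\[(\kappa G_\alpha)^*=\kappa\big(G_\alpha-\tau_\alpha+\dv(\xi_\alpha)_B\big).\]

The variable $q_j$ appears only in the row of $(\phi_{\alpha a})$ belonging to $D_j$. So the coefficient of $\partial/\partial t_b$ in the relations reads $V_\alpha\phi_{\beta b}-V_\beta\phi_{\alpha b}=\sum c^\gamma_{\alpha\beta}\phi_{\gamma b}$. For the same reason the cofactor $Jg_{a\alpha}$ commutes with the second-order part of $G_\alpha$. Hence
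\[
\sum_\alpha[G_\alpha,Jg_{a\alpha}]=\sum_\alpha V_\alpha(Jg_{a\alpha})=J\sum_{\alpha,\beta,b}g_{a\alpha}g_{b\beta}\big(V_\alpha\phi_{\beta b}-V_\beta\phi_{\alpha b}\big)=J\sum_\alpha g_{a\alpha}\tau_\alpha.
\]
It follows that $(\kappa\cD_a)^*J=\kappa J\big(\cD_a+\sum_\alpha g_{a\alpha}\dv(\xi_\alpha)_B\big)$.

It remains to see that the last sum is independent of $q$. Suppose $\xi_B$ vanishes at a point of $B$. Then $\xi$ is divisible by $\Pi$, and the linearisation of $\xi_B$ is, up to sign, the action of $\operatorname{ad}\xi$ on germs modulo $\Pi$. This is nilpotent because $k_i\geq2$. So the divergence of $\xi_B$ at a point depends only on its value there. For $\xi=\sum g_{a\alpha}\xi_\alpha$ this value is $\partial/\partial t_a$.
\end{proof}

\section{The quantum Pleba\'nski function}\label{sec:W}

\subsection{The fibres of $X$}

We give the fibres the Poisson bracket in which $(q,r)$ are Darboux co-ordinates with $\{q_j,r_k\}=\delta_{jk}$.

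\begin{lemma}\label{fibres}
\begin{itemize}
\item[(i)] The $\theta_i$ are local co-ordinates on the fibres, and $\{\theta_i,\theta_j\}=\eta_{ij}$.
\item[(ii)] There are Darboux co-ordinates $(v,w)$, linear in $\theta$ with coefficients depending on $Q_0$, such that $v$ is independent of $r$ and $w$ is affine in $r$.
\item[(iii)] Each fibre is the complement of a proper analytic subset in a finite cover of $\Hom(\Gamma,\C^*)$. In particular it is connected, and for each non-zero $c\in i\Q^n$ it contains a closed orbit of the real flow $\theta\mapsto\theta+\tau c$.
\end{itemize}
\end{lemma}

\begin{proof}
The only poles of $\theta$ are the points $(q_j,\pm p_j)$, where
\begin{equation}\label{thetaexp}
\theta=\pm\Big(\frac1{2(x-q_j)}-r_j-\frac{y'(q_j)}{2y(q_j)}+O(x-q_j)\Big)dx.
\end{equation}
The variations of $\theta$ along a fibre have no residues. For a symplectic basis $(A_i,B_i)$ of $H_1(\Sigma,\Z)$, the Riemann bilinear relation and \eqref{thetaexp} give $\sum d\theta(A_i)\wedge d\theta(B_i)=2\pi i\sum dq_j\wedge dr_j$. This proves (i).

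Changing $r$ adds an arbitrary holomorphic differential to $\theta$. The periods of holomorphic differentials form a Lagrangian subspace, and we take $v$ to vanish on it. This proves (ii).

The form $\theta+\frac12d\log\big(U/(x-x_1)^d\big)$ defines a holomorphic connection on the line bundle of the divisor $\sum(q_j,p_j)-d\cdot x_1$. Its periods agree with those of $\theta$ modulo $\pi i\Z$. The divisor $\sum(q_j,p_j)$ contains no conjugate pair, so it is non-special. By Jacobi inversion the fibre is therefore embedded in the moduli space $\Hom(H_1(\Sigma,\Z),\C^*)$ of flat line bundles, as the preimage of a Zariski open subset of the Jacobian. The flow in (iii) is periodic, and almost all of its orbits miss a subset of real codimension two.
\end{proof}

\subsection{The pencil of connections}

If $f$ and $g$ are affine in $w$ then $[f,g]_\star=\hbar\{f,g\}$. The same holds for all $g$ if $f$ is a quadratic polynomial in $\theta$. Functions of $v$ multiply in the ordinary way. So, setting $\kappa=-\hbar$, there is a homomorphism
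\begin{equation}\label{symbol}
f(Q_0,q)\mapsto f(Q_0,q),\qquad \kappa\,\partial/\partial q_j\mapsto r_j
\end{equation}
from the algebra generated by $\kappa$ and these operators to $\cA$. It takes $*$ to the anti-automorphism $\hbar\mapsto-\hbar$.

Let $\chi$ be a vector field on $\tM$. Write $\chi^\theta$, $\chi^{v,w}$ and $\chi^{q,r}$ for its lifts to $X$ fixing the indicated co-ordinates. All three preserve the Poisson bracket. The difference $\chi^{v,w}-\chi^\theta$ has a Hamiltonian quadratic in $\theta$. The difference $\chi^{q,r}-\chi^{v,w}$ takes functions of $v$ to functions of $v$, so its Hamiltonian is affine in $w$. Let $k_\chi$ be the sum of these two Hamiltonians. Then
\[\partial_\chi=\chi^\theta+\hbar^{-1}[k_\chi,-]_\star\]
is a derivation of $\cA$ which agrees with $\chi^{q,r}$ on functions affine in $r$. The lowest-order term in $\hbar$ of a derivation is a vector field, so a derivation is determined by its values on co-ordinates. Hence $\partial_\chi$ is globally defined and $[\partial_\chi,\partial_{\chi'}]=\partial_{[\chi,\chi']}$.

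We now pull the connection $\cD$ back to $\tM$, and conjugate all the operators of Section \ref{sec:BPZ} by $A\mapsto E^{-1}AE$, where
\[E=e^{S/\e\kappa}J^{-1/2},\qquad S=\sum_j\int^{(q_j,p_j)}y\,dx.\]
We then apply \eqref{symbol}. The effect is to substitute
\begin{equation}\label{subs}
P_j= r_j+\e^{-1}p_j-\frac\kappa2\frac{\partial\log J}{\partial q_j}
\end{equation}
and to replace products by $\star$. From now on $H_\chi$ and $L$ are understood in this way. Define
\begin{equation}\label{nabla}
\nabla^\e_\chi=\partial_\chi-\hbar^{-1}[\sa_\chi,-]_\star,\qquad \sa_\chi=\e^{-1}\chi(S)-\frac\kappa2\chi(\log J)-H_\chi,
\end{equation}
where $S$ and $J$ are differentiated at fixed $q$. The choices involved in $S$ and $J$ change $\sa_\chi$ only by central terms. So $\nabla^\e$ is globally defined, and it is invariant under \eqref{scale}. By Proposition \ref{compat} it is flat, and
\begin{equation}\label{laxeq}
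\nabla^\e_\chi(L)-[\cB_\chi,L]=A_\chi L.
\end{equation}

At $\hbar=0$ we have $L=\partial_x^2-Q$, with $Q$ as in \eqref{oper}. Indeed, $\beta_\chi=-\xi_{q_j}$ for $\chi=(\xi_{q_j})_B$, so \eqref{ham} shows that the classical limit of $\hat Q$ has constant term $P_j^2$ at $q_j$. It therefore has the properties which characterise $Q$.

Expand $\sa_\chi=\e^{-2}\sa^2_\chi+\e^{-1}\sa^1_\chi+\sa^0_\chi$. The term $\sa^2_\chi$ is independent of $\hbar$, and it is central because $R+\sum\phi_a\sa^2_a=Q_0$. By \eqref{ham} and \eqref{subs}, the term $\sa_\chi^1$ is affine in $r$ and has degree at most $1$ in $\hbar$. The term $\sa^0_\chi$ has degree at most $2$ in $r$ and in $\hbar$, and its coefficient of $\hbar^2$ is a rational function of $(q,p)$. Conjugation by $e^{S/\e\kappa}$ commutes with $*$, so Lemma \ref{even} shows that the terms of $\sa_\chi$ linear in $\hbar$ are central. We discard them, together with $\sa^2_\chi$.

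\subsection{Proof of Theorem \ref{thmA}}

Write the classical limit of $\nabla^\e_\chi$ as $\sh_\chi+\e^{-1}\sv_\chi$, so that $\sv_\chi=-\{\sa^1_\chi,-\}$. With $\beta=\beta_\chi$, the classical limit of \eqref{laxeq} is
\begin{equation}\label{classical}
(\sh_\chi+\e^{-1}\sv_\chi)Q=2\beta'Q+\beta Q'-\tfrac12\beta'''.
\end{equation}
This is the isomonodromy equation for \eqref{oper}, which gives (iii); see also Proposition \ref{flatW}. Put $Y_0=Q_1/2y$ and $Y_1=(Q_2-Y_0^2)/2y$. The coefficients of $\e^{-2}$ and $\e^{-1}$ in \eqref{classical} give
\[
\chi(y)+\sv_\chi(Y_0)=(\beta y)',\qquad \sh_\chi(Y_0)+\sv_\chi(Y_1)=(\beta Y_0)'.
\]
The form $Y_1dx$ has no residues: at the points $(q_j,\pm p_j)$ by \eqref{thetaexp}, and at the branch points by anti-invariance. Its periods $\omega_j=\oint_{\gamma_j}Y_1dx$ are thus single-valued rational functions on each fibre. Since $\theta=-Y_0dx$, taking periods gives
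\begin{equation}\label{periods}
\sv_\chi(\theta_j)=\chi(z_j),\qquad \sh_\chi(\theta_j)=\sv_\chi(\omega_j).
\end{equation}
The first relation shows that $\sa_\chi^1$ is an affine function of $\theta$. Therefore
\[
\nabla^\e_\chi=\chi^\theta+\e^{-1}\sv_\chi+\hbar^{-1}[\sH_\chi,-]_\star,\qquad \sv_\chi=\sum_j\chi(z_j)\frac\partial{\partial\theta_j},\qquad \sH_\chi=k_\chi-\sa^0_\chi.
\]

Complete $z_1,\dots,z_n$ to local co-ordinates on $\tM$, and let $\chi,\chi'$ be co-ordinate vector fields. Flatness at order $\e^{-1}$ says that $\sv_\chi\sH_{\chi'}-\sv_{\chi'}\sH_\chi$ is constant on each fibre. The $\theta$-derivatives of $\sH_\chi$ are determined by $\nabla^\infty_\chi$, so they are odd under the involution $\lambda=-1$ of \eqref{scale}. Since the fibre is connected, the constant vanishes. It follows that $\sH_\chi$ is central for the three M\"obius directions, and that $\sH_{\partial/\partial z_i}=W_i$ for a local function $W=W^{(0)}+\hbar^2W^{(1)}$.

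Flatness at order $\e^0$ now shows that, after removing central terms, the $W_i$ depend only on $(z,\theta)$. It also shows that \eqref{heaven} holds up to a 2-form on $M$, which is closed by the Jacobi identity. Each $W^{(0)}_i$ has degree at most $2$ in $w$, and each $W_i^{(1)}$ is independent of $w$, so this 2-form involves only $\hbar^0$ and $\hbar^2$. We remove it locally on $M$ by adding to $W^{(0)}$ and $W^{(1)}$ functions linear in $\theta$. This proves \eqref{heaven} and (i).

Finally, the $W^{(1)}_i$ are rational by the description of $\sa^0_\chi$. The second relation of \eqref{periods} says that $\sum_i\eta_{ij}W^{(0)}_i-\omega_j$ is central, so the $W^{(0)}_i$ are rational too. This proves (ii). \qed

\section{Flat sections}\label{sec:flat}

\subsection{The quantum linear problem}

Let $L$ act by left multiplication on $\cA$-valued functions $\Psi(x)$. By \eqref{L} the equation $L\Psi=0$ has the form
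\begin{equation}\label{qoper}
\Psi''+\kappa\,\sigma\star\Psi'=\big(\e^{-2}Q_0+\e^{-1}\hat Q_1+\hat Q_2\big)\star\Psi.
\end{equation}
Here $\hat Q_1,\hat Q_2$ reduce to $Q_1,Q_2$ at $\hbar=0$, and have poles of order at most $k_i$ at $x_i$. Solving order by order in $\hbar$ shows that the local solutions form a free right $\cA$-module of rank $2$. By \eqref{laxeq} the operators $\nabla^\e_\chi-\cB_\chi$ take solutions to solutions.

Let $\cK$ be the group of constants $c\,e^{c'\hbar}$ with $c\in\C^*$ and $c'\in\C$.

\begin{lemma}\label{apparent}
The monodromy of \eqref{qoper} around each $q_j$, and around $\infty$, is multiplication by an element of $\cK$.
\end{lemma}

\begin{proof}
At infinity $\sigma=-3/x+O(x^{-2})$ and $\hat Q=O(x^{-4})$. So \eqref{L} gives
\[x^{2\Delta_0}Lx^{-2\Delta_0}=\partial_x^2+\big(2x^{-1}+O(x^{-2})\big)\partial_x+O(x^{-4}),\]
for which $\infty$ is an ordinary point.

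Now put $q=q_j$, $P=P_j$, $\zeta=x-q$ and $K=\zeta^{-1}(\partial_x-P)$. We compute with the operators of Section \ref{sec:BPZ}, and write $\tilde A=\zeta^{1/2}A\zeta^{-1/2}$. Let $\cR(u)$ be $\kappa$ times the action of $\xi_u$ on $B$ and on the points $q_k$ with $k\neq j$. The double poles cancel, and we find
\[
\kappa\tilde D_0=\partial_x^2-K+\cR(x),\qquad \kappa\tilde D_j=P^2-\kappa K+\cR(q).
\]
The difference of these is $\zeta(\partial_x+P)K+\cR(x)-\cR(q)$. The other generators remain regular at $\zeta=0$, since conjugation adds to them a multiple of $(\xi(x)-\xi(q))/\zeta$. Since $D_j=\sum\phi_a(q)\cD_a^+$, we can rewrite \eqref{Ldef} as
\[L=\kappa(D_0-D_j)-\kappa\sum_a\big(\phi_a(x)-\phi_a(q)\big)\cD^+_a.\]
It follows that
\[\zeta^{-1}\tilde L=(\partial_x+P)K+C_2K+C_1\partial_x+C_0,\]
where the $C_i$ are polynomials in $\kappa$ and the $P_k$ with coefficients regular at $\zeta=0$.

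Write a solution as $\Psi=\zeta^{-1/2}\star\Phi_1$ and put $\Phi_2=K\Phi_1$. Then $\partial_x\Phi_1=P\star\Phi_1+\zeta\star\Phi_2$. Together with the last display, this is a first-order system for $(\Phi_1,\Phi_2)$ with holomorphic coefficients. So the monodromy of $\Psi$ is $-1$.
\end{proof}

\subsection{Quantum Wronskians}

Put $s=\int y\,dx$ and $\Psi=y^{-1/2}\Pi^{\kappa/2}\Phi$. Then \eqref{qoper} becomes
\[
\Phi_{ss}+\kappa\,\frac{U'}{Uy}\star\Phi_s=\Big(\e^{-2}+\e^{-1}\frac{\hat Q_1}{y^2}+\frac{\check Q_2}{y^2}\Big)\star\Phi,
\]
where $\check Q_2$ again has poles of order at most $k_i$ at $x_i$. Define $F=(F_1,F_2)^T$ by $\Phi=e^{s/\e}(F_1+F_2)$ and $\e\,\Phi_s=e^{s/\e}(F_1-F_2)$. We obtain
\begin{equation}\label{system}
F_s=\operatorname{diag}(0,-2/\e)\,F+(\mathsf M_0+\e\mathsf M_1)\star F.
\end{equation}
The matrices $\mathsf M_0,\mathsf M_1$ are independent of $\e$, and $(\mathsf M_0)_{11}\,ds=-\theta$ at $\hbar=0$. Near $x_i$ we have $\mathsf M_j\,ds=O(|x-x_i|^{-1/2})\,dx$, and so $\mathsf M_j=O(|s|^{-1-1/(m_i-2)})$.

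\begin{lemma}\label{volterra}
Take $\e\in\bH_\vt$. Consider a path $s=s_0+\tau e^{i\vt}$ avoiding the zeros of $Q_0$, the $q_j$ and $\infty$, where $\tau$ runs over a closed interval and the path tends to a pole at each infinite end.
\begin{itemize}
\item[(a)] If the path begins at a pole, there is a unique solution of \eqref{system} with $F\to(1,0)^T$ there.
\item[(b)] If the path ends at a pole, every solution tends there to a limit of the form $(F_\infty,0)^T$.
\item[(c)] If both hold, then for the solution in (a) the element $F_\infty$ has a limit as $\e\to0$. At $\hbar=0$ this limit is $\exp(-\int\theta)$.
\end{itemize}
All limits are locally uniform in the parameters.
\end{lemma}

\begin{proof}
Put $G(s)=\operatorname{diag}(1,e^{-2s/\e})$, which has norm at most $1$ for $s\in e^{i\vt}\R_{\geq0}$. With initial point $s_-$, the system is equivalent to the Volterra equation
\[F(s)=G(s-s_-)F(s_-)+\int_{s_-}^sG(s-s')\,(\mathsf M_0+\e\mathsf M_1)(s')\star F(s')\,ds'.\]
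In case (a) we take $s_-$ infinite and the first term equal to $(1,0)^T$.

The coefficient of $\hbar^k$ in $F$ satisfies the classical Volterra equation, with an extra term involving finitely many $\theta$-derivatives of the $\mathsf M_j$ and of the lower coefficients of $F$. The $\mathsf M_j$ have integrable bounds which are locally uniform in the parameters. By induction and Cauchy's estimates, the extra integrand has such a bound too. Picard iteration then gives a unique bounded solution, with bounds which are uniform for bounded $\e$. The limits follow by dominated convergence. In (c) the kernel $G(s-s')$ tends to $\operatorname{diag}(1,0)$ for $s'\neq s$, so $F_\infty$ tends to the path-ordered exponential of $(\mathsf M_0)_{11}$.
\end{proof}

Blow up each pole to a boundary circle, and mark the $m_i-2$ directions in which $s/\e$ is asymptotically real. This gives a marked bordered surface $\bS$. At a marked point $a$ over $x_i$, let $s_a$ be the primitive of $y$ containing only half-integral powers of $x-x_i$. We choose the sign of $y$ so that $s_a/\e\to+\infty$. Put
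\[f_a=y^{-1/2}(\Pi/\nu_i)^{\kappa/2},\qquad \nu_i=\lim_{x\to x_i}y\,\Pi\,(x-x_i)^{-1/2}.\]
By Lemma \ref{volterra} there is a solution $\psi_a$ of \eqref{qoper}, and a right $\cA$-linear functional $\lead_a$ on solutions, with
\[
\psi_a\sim f_a\,e^{-s_a/\e},\qquad \lead_a(\Psi)=\lim f_a^{-1}e^{-s_a/\e}\,\Psi,\qquad \lead_a(\psi_a)=0.
\]
The limits are taken along a ray on which $\operatorname{Re}(s_a/\e)\to+\infty$. The choice of ray does not matter, since the decay of the $\mathsf M_j$ allows the contours to be rotated.

Given an arc in $\bS$ from a marked point $b$ to a marked point $a$, we continue $\psi_b$ along it and define
\[\Lambda_{ab}=\lead_a(\psi_b).\]
This is holomorphic in $\e$ and on $X$. By Lemma \ref{apparent}, changing the branches of $f_a,f_b$ or the representative of the arc multiplies it by an element of $\cK$. At $\hbar=0$ it is $\e/2$ times the Wronskian of $\psi_a$ and $\psi_b$.

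\begin{prop}\label{flatW}
The section $\Lambda_{ab}$ is homogeneous and flat.
\end{prop}

\begin{proof}
The action \eqref{scale} fixes $L$ and $s_a/\e$, and multiplies all the $f_a$ by the same factor. This proves homogeneity.

Put $\beta=\beta_\chi$ and $\zeta=x-x_i$. Since $\beta_B=-\chi$ we have $\chi(x_i)=-\beta(x_i)$ and $\chi(y)-(\beta y)'=O(\zeta^{-1/2})$. So the vector field $\tilde\chi=\chi-\beta\partial_x$ satisfies
\[\tilde\chi(s_a)\to0,\qquad \tilde\chi(\log y)\to\beta'(x_i),\qquad\tilde\chi(\log\zeta)\to-\beta'(x_i)\]
as $\zeta\to0$. Now $f_a=y^{-(1+\kappa)/2}\zeta^{\kappa/4}(1+O(\zeta))$ and $\Delta_0=-\frac12-\frac34\kappa$. Hence $\tilde\chi(\log f_a)-\Delta_0\beta'\to0$. For any function $\Phi$ of $s=s_a$ it follows that
\[
f_a^{-1}(\nabla^\e_\chi-\cB_\chi)(f_a\Phi)=\nabla^\e_\chi\Phi\big|_{s\text{ fixed}}+o(1)\star\Phi_s+o(1)\star\Phi.
\]
The limits in Lemma \ref{volterra} can be differentiated in the parameters. So $(\nabla^\e_\chi-\cB_\chi)\psi_a$ is a solution which is $o(f_ae^{-s_a/\e})$. No non-zero classical solution decays so fast, and so this solution vanishes. The same formula gives $\lead_a\big((\nabla_\chi^\e-\cB_\chi)\Psi\big)=\nabla^\e_\chi\lead_a(\Psi)$ for every solution $\Psi$. Now take $\Psi=\psi_b$.
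\end{proof}

\subsection{Asymptotics}\label{sec:traj}

We use the following facts from \cite[Sections 3--5 and 10]{BS}; see also \cite[Section 6]{GMN}. A marking of a differential means an identification of $\bS$ with a fixed surface, up to isotopy.

\begin{itemize}
\item[(T1)] If $\vt$ is saddle-free, the trajectories joining poles fill $n$ strips and some half-planes. The strips give the arcs of a triangulation $T$ of $\bS$, and the half-planes give the boundary segments. Each triangle contains one zero. The segment joining the two zeros on the boundary of the strip $e$ lifts to a class $\gamma_e$, oriented so that $\operatorname{Im}(e^{-i\vt}z(\gamma_e))>0$. These classes form a basis of $\Gamma$.
\item[(T2)] For each triangulation $T$, the periods $z(\gamma_e)$ identify the set of marked differentials with triangulation $T$, up to isomorphism, with a product of $n$ half-planes. We call this set the chamber of $T$. The union of the chambers is open and dense.
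\item[(T3)] Moving one period $z(\gamma_e)$ to the ray $\pm e^{i\vt}\R_{>0}$ gives a differential with exactly one saddle connection of phase $\vt$. For small $\delta>0$ its triangulation at phase $\vt\mp\delta$ is $T$, and at phase $\vt\pm\delta$ it is the flip of $T$ at $e$. Every differential as in Theorem \ref{thmB}(iii) arises in this way, with the sign $+$.
\end{itemize}

Let $e$ be an arc of $T$ or a boundary segment. Orient the two lifts to $\Sigma$ of a trajectory representing $e$ so that $e^{-i\vt}s$ decreases. Together they form a closed cycle, and we let $\ell_e\in\Gamma\otimes\Q$ be half of its class. Then $\la\gamma_f,\ell_e\ra=\delta_{ef}$. So $\ell_e=0$ for a boundary segment, and the $\ell_e$ with $e\in T$ form a basis of the dual lattice $\Gamma^\vee\supset\Gamma$. We extend $z$, and a local branch of $\theta$, linearly to $\Gamma^\vee$.

\begin{prop}\label{asym}
If $e$ runs from $b$ to $a$, there is an invertible constant $n_{ab}$ such that
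\[e^{z(\ell_e)/\e}\Lambda_{ab}\to n_{ab}\,e^{\theta(\ell_e)}\quad\text{as }\e\to0.\]
Modulo $\cK$ it depends only on $T$ and the oriented arc $e$.
\end{prop}

\begin{proof}
Put $\ell=\ell_e$ and choose a trajectory representing $e$ which avoids the $q_j$ and $\infty$. Along it $s_a+s_b=z(\ell)$. So by Lemma \ref{volterra} the pointwise product $F=e^{z(\ell)/\e-\theta(\ell)}\Lambda_{ab}$ has an invertible limit $F_0$. Flatness of $\Lambda_{ab}$ reads
\begin{equation}\label{Feq}
\frac{\partial F}{\partial z_i}+\frac1\e\frac{\partial F}{\partial\theta_i}+\frac1\hbar\,e^{-\theta(\ell)}\big[W_i,e^{\theta(\ell)}F\big]_\star=0.
\end{equation}
Multiplying by $\e$ and letting $\e\to0$ shows that $F_0$ is independent of $\theta$. Continuation around a loop in a fibre multiplies $F$ by a constant, and this constant must therefore be $1$.

Now integrate \eqref{Feq} over a closed orbit of $i\,\partial/\partial\theta_i$ in the fibre, which exists by Lemma \ref{fibres}. The second term drops out, and we can let $\e\to0$. The third term becomes the integral of $F_0\,\partial G/\partial\theta_i$, where $G=\hbar^{-1}e^{-\theta(\ell)}[W,e^{\theta(\ell)}]_\star$. The function $G$ is a combination of $\theta$-derivatives of $W$ with constant coefficients, so it is single-valued by Theorem \ref{thmA}(ii). The integral vanishes, and hence $\partial F_0/\partial z_i=0$. Thus $F_0$ is locally constant. It is also unchanged by small variations of $\vt$. The last claim follows because the chamber of $T$ is connected.
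\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unique}
Let $F$ be a homogeneous flat section, meromorphic over a chamber and for $\e\in\bH_\vt$, and possibly multi-valued with constant multipliers. If $F$ tends to an invertible constant $c$ as $\e\to0$, then $F=c$.
\end{lemma}

\begin{proof}
The limit shows that the multipliers are $1$. Using \eqref{scale} we may take $\vt=0$. Suppose $F\neq c$, and let $f$ be the lowest non-zero coefficient of $F-c$. Then $f$ is killed by the classical flows. Put $\tau=1/\e$ and $\sv=\sum z_i\,\partial/\partial\theta_i$. By homogeneity and \eqref{periods}, on each fibre $f$ is constant along the solutions of
\begin{equation}\label{ode}
\frac{d\theta_j}{d\tau}=z_j+\frac1\tau\,\sv(\omega_j).
\end{equation}

Choose a fibre on which all $z(\gamma_e)\in i\Q_{>0}$. By Lemma \ref{fibres} it contains a closed orbit of $\sv$, and hence a compact tubular neighbourhood $\mathcal N$ of this orbit. The $\omega_j$ are single-valued, so they and their derivatives are bounded on $\mathcal N$. As long as a solution of \eqref{ode} stays in $\mathcal N$ we have
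\[\frac{d}{d\tau}\big(\theta_j-\tau z_j-\tau^{-1}\omega_j\big)=O(\tau^{-2}).\]
So a solution which starts close enough to the orbit, at a large enough time $\tau_0$, stays in $\mathcal N$ for all $\tau\geq\tau_0$. Since $f\to0$ uniformly on $\mathcal N$, it vanishes at the starting point. By the identity theorem $f$ vanishes on the whole fibre, for all $\e$.

By (T2) the fibres considered lie over a dense subset of $(i\R_{>0})^n$. This is a totally real submanifold of maximal dimension, so $f=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i) and (ii)]
For each $e\in T$ choose an orientation and put $\sX_{\ell_e}=n_{ab}^{-1}\Lambda_{ab}$. Order the arcs, and for $\ell=\sum j_e\ell_e\in\Gamma^\vee$ define
\[\sX_\ell=\fq^{-\sum_{e<f}j_ej_f\la\ell_e,\ell_f\ra}\prod_e\sX_{\ell_e}^{\,j_e},\]
the product being taken in $\cA$. This section is homogeneous and flat, and $e^{z(\ell)/\e}\sX_\ell\to e^{\theta(\ell)}$. For $\ell\in\Gamma$ the limit is single-valued, and hence so is $\sX_\ell$. Lemma \ref{unique}, applied to the quotient of two such sections, gives uniqueness. Applied to $\sX_\alpha\star\sX_\beta\star\sX_{\alpha+\beta}^{-1}$ it gives the quantum torus relation for all $\alpha,\beta\in\Gamma^\vee$. The construction is unchanged as $\vt$ varies through saddle-free phases.
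\end{proof}

We record two more consequences of Lemma \ref{unique}. For every arc of $T$ or boundary segment, in either orientation,
\begin{equation}\label{mono}
\Lambda_{ab}=n_{ab}\,\sX_{\ell_e}.
\end{equation}
Also, each $\sX_\ell$ is even in $\hbar$, since $\nabla^\e$ is even by Theorem \ref{thmA}(i).

\section{Wall-crossing}\label{sec:wall}

\subsection{A single saddle connection}

We prove Theorem \ref{thmB}(iii). Let $T'$ be the flip of $T$ at $e$. Label the vertices of the surrounding quadrilateral $1,2,3,4$, so that $e=13$ and the new arc is $e'=24$. Generically $\psi_1,\psi_3$ form a basis of solutions. Applying $\lead_1$ and $\lead_3$ shows that
\[\psi_4=\psi_1\star\Lambda_{31}^{-1}\star\Lambda_{34}+\psi_3\star\Lambda_{13}^{-1}\star\Lambda_{14}.\]
Applying $\lead_2$ then gives the Pl\"ucker relation of \cite{BR},
\begin{equation}\label{plucker}
\Lambda_{24}=\Lambda_{21}\star\Lambda_{31}^{-1}\star\Lambda_{34}+\Lambda_{23}\star\Lambda_{13}^{-1}\star\Lambda_{14}.
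\end{equation}
Here all solutions are continued to one base point in the quadrilateral, which is possible by Lemma \ref{apparent}.

The boundary of the quadrilateral lifts to a cycle surrounding the two zeros. So $\ell_{12}+\ell_{34}-\ell_{23}-\ell_{14}=\pm\gamma_e$. We can therefore name the two classes $\ell_{12}+\ell_{34}-\ell_e$ and $\ell_{23}+\ell_{14}-\ell_e$ as $\ell$ and $\ell+\gamma_e$, in some order. Note that $\la\ell,\gamma_e\ra=1$.

By (T3) the chambers of $T$ and $T'$ meet along two walls, on which $z(\gamma_e)\in\pm e^{i\vt}\R_{>0}$. Near either wall the sections $\sX$ and $\sX'$ belonging to $T$ and $T'$ are both defined, and both have the stated asymptotics as $\e\to0$ along $e^{i\vt}\R_{>0}$. By \eqref{mono} the relation \eqref{plucker} becomes
\begin{equation}\label{exchange}
\sX'_{\ell_{e'}}=c_1\,\sX_\ell+c_2\,\sX_{\ell+\gamma_e}
\end{equation}
with invertible constants $c_1,c_2$. Modulo $\cK$ these are monomials in the constants $n_{ab}$ of $T$ and $T'$. So by Proposition \ref{asym} their classes modulo $\cK$ are the same at the two walls.

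At the wall with sign $+$ the first term of \eqref{exchange} dominates as $\e\to0$. Comparing asymptotics gives $\ell_{e'}=\ell$ and $c_1=1$ there. At the wall with sign $-$ the second term dominates, which gives $c_2=1$ there. Returning to the first wall, we conclude that $c_2\in\cK$. All three sections in \eqref{exchange} are even in $\hbar$, so in fact $c_2\in\C^*$.

We can now compute $c_2$ at $\hbar=0$. Write $(ab)$ for the Wronskian of $\psi_a$ and $\psi_b$. The ratio of the two terms in \eqref{plucker} is the cross-ratio $(12)(34)/(23)(14)$. Since $c_2$ is locally constant, we may assume that the $q_j$ and $\infty$ lie outside the quadrilateral bounded by four chosen trajectories. Continue the functions
\[u_\pm=y^{-1/2}\exp\Big(\pm\int(\e^{-1}y\,dx-\theta)\Big)\]
once around its boundary, starting at the vertex $1$. Normalise $\psi_1,\psi_3$ to be asymptotic to $u_+$, and $\psi_2,\psi_4$ to be asymptotic to $u_-$, at their respective vertices. The quadrilateral contains two simple zeros, so $y^{-1/2}$ changes sign. Thus $u_+$ returns multiplied by $-\Theta$, where $\Theta=\exp\oint(\e^{-1}y\,dx-\theta)$. By Lemma \ref{volterra}, as $\e\to0$,
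\[(12)\sim(32)\sim(34)\sim-\Theta\cdot(14).\]
So the cross-ratio is asymptotic to $\Theta=\exp\big(\pm(\theta(\gamma_e)-z(\gamma_e)/\e)\big)$. Therefore $c_2=1$, and the classical limit of $\sX_{\gamma_e}$ is this cross-ratio or its inverse.

We have shown that at the wall with sign $+$
\[\sX'_\ell=\sX_\ell+\sX_{\ell+\gamma_e}=\sX_\ell\star(1+\fq^{-1}\sX_{\gamma_e}).\]
For $f\neq e$ we have $\sX'_{\ell_f}=\sX_{\ell_f}$, since both are constant multiples of one quantum Wronskian and they have the same asymptotics. The classes $\ell$ and $\ell_f$ form a basis of $\Gamma^\vee$, with $\la\ell,\gamma_e\ra=1$ and $\la\ell_f,\gamma_e\ra=0$. So the formula of Theorem \ref{thmB}(iii) holds on a basis. It holds in general by the quantum torus relations. \qed

\subsection{Arbitrary sectors}

We prove Theorem \ref{thmB}(iv). The basis of $\Gamma$ attached to $T'$ is dual to $(\ell,\ell_f)$. Writing $\sX^T_f=\sX_{\gamma_f}$, the formula just proved therefore reads
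\begin{equation}\label{mutation}
\sX^{T'}_{e'}=\sX_{-\gamma_e},\qquad \sX^{T'}_f=\bE(\sX_{\gamma_e})^{-1}\star\sX_{\gamma_f+\max(0,\la\gamma_e,\gamma_f\ra)\gamma_e}\star\bE(\sX_{\gamma_e}).
\end{equation}
This is the quantum mutation of Fock and Goncharov \cite{FG}.

Let $\mathcal Z$ be the covering space of $X\times\C^*$ given by the markings. Any two triangulations of $\bS$ are related by flips, so $\mathcal Z$ is connected by (T2) and (T3). Each $\sX^T_f$ is a constant times a product of quantum Wronskians and their inverses. It therefore continues meromorphically to $\mathcal Z$, with multipliers in $\cK$. The multipliers lie in $\C^*$ because $\sX^T_f$ is even in $\hbar$. They equal $1$ because its classical limit is a cross-ratio, which is single-valued.

So \eqref{mutation} is an identity of meromorphic sections on $\mathcal Z$, for every flip. On $\bH_{\vt_1}\cap\bH_{\vt_2}$ the sections in (iv) are the restrictions of $\sX_f^{T_1}$ and $\sX_f^{T_2}$, and the claim follows. \qed

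\subsection{Behaviour at $\e=\infty$}

We prove Theorem \ref{thmC}. Write $m=m_1=2d+5$ and $k=k_1$, and take $x_1=0$. Let $r^0(q)$ be the right side of \eqref{Y}. There is a rational function $h$ with $h'=U/x^{d+2}$. On $Y$ we have $Q_2=-\frac12\{h,x\}$, since this Schwarzian derivative has the properties defining $Q_2$. In particular $Q_2$ has only a double pole at $0$, with leading term $d(d+2)/4x^2$.

Make the substitutions
\[\e=\delta^{2-m},\qquad x=\delta^2\tilde x,\qquad r=r^0(q)+\delta^{2k}\tilde r,\qquad\hbar=\delta^{4k}\tilde\hbar.\]
In the co-ordinates $(q,\tilde r)$ the vector fields $\delta^{2k}\partial/\partial\theta_i$ are holomorphic at $\delta=0$. Hence so is the Moyal product, viewed as a series in $\tilde\hbar$. In the variable $\tilde x$ the coefficients of \eqref{qoper} are $\kappa\delta^2\sigma$, $\delta^{2m}Q_0$, $\delta^{m+2}\hat Q_1$ and $\delta^4\hat Q_2$. For $0<|\tilde x|\le1$ these too are holomorphic at $\delta=0$, where the equation becomes
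\[\Psi''=\Big(c\,\tilde x^{-m}+\frac{d(d+2)}{4\tilde x^2}\Big)\Psi,\qquad c\neq0.\]

Since $\bS$ is a disc, every arc can be moved into the region $|\tilde x|\le1$, at the cost of a factor in $\cK$. Lemma \ref{volterra}, applied with $\e=1$ and with $\delta$ as an extra parameter, shows that $\Lambda_{ab}$ is a series in $\tilde\hbar$ whose coefficients are holomorphic at $\delta=0$.

The limiting equation is solved by $\tilde x^{1/2}K_\nu(s)$, where $K_\nu$ is the modified Bessel function of order $\nu=(d+1)/(2d+3)$. So if $a$ and $b$ are $j$ steps apart, the limiting Wronskian is a non-zero multiple of $\sin(\pi j\nu)$. This does not vanish for $0<j<2d+3$. Thus $\Lambda_{ab}^{-1}$, and hence $\sX^\vt_\gamma$, is also holomorphic at $\delta=0$. Setting $\tilde r=0$, the coefficient of $\hbar^N$ in $\sX^\vt_\gamma$ is $O(|\delta|^{-4kN})$. \qed

\section{Examples: Painlev\'e I and III$_3$}\label{sec:ex}

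The cases with $d=1$ are $m=(7)$ and $m=(3,3)$. They correspond to Painlev\'e I and III$_3$, and to the $A_2$ and Kronecker quivers. In both cases $\Pi=\varpi^2$ for a quadratic polynomial $\varpi$. Define a co-ordinate $u$ by $du=dx/\varpi$, and write $Q_0\,dx^{\otimes2}=F(u)\,du^{\otimes2}$.

\begin{prop}
If $d=1$ then, up to an affine function of $\theta$,
\begin{equation}\label{W1int}
W^{(1)}=\frac1{32}\int^{(q,p)}\frac{F_u^2}{F^{5/2}}\,du.
\end{equation}
\end{prop}

\begin{proof}
We may take $v=\int^q du/2\sqrt F$. The determinant $J$ is a central multiple of $1/\Pi(q)$. Let $g$ be the residue of $\beta_\chi$ at $q$. The residue theorem for $\beta_\chi\,dx/\Pi$ shows that $g/\Pi(q)$ is central. Since $\sa^1_\chi-2gpr$ is independent of $r$, we have $\sv_\chi(v)=g/\Pi(q)$.

The coefficient of $\hbar^2$ in $\sa_\chi^0$ comes only from $g\star P\star P$, with $P=r+\kappa\varpi'/\varpi$. Under \eqref{symbol}, the element $\varpi^2\star P\star P$ corresponds to $\kappa^2\varpi\,\partial_q^2\,\varpi$, and $(\varpi r)\star(\varpi r)$ corresponds to $\kappa^2(\varpi\partial_q+\frac12\varpi')^2$. Their difference is $\kappa^2(\frac12\varpi\varpi''-\frac14\varpi'^2)$, which is independent of $q$. Finally $\varpi r$ is affine in $w$ with slope $\pm1/2\sqrt F$, so
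\[(\varpi r)\star(\varpi r)=(\varpi r)^2-\frac{\hbar^2}4\Big(\frac{\partial}{\partial v}\frac1{2\sqrt F}\Big)^2=(\varpi r)^2-\hbar^2\frac{F_u^2}{16F^2}.\]
Hence $\sv_\chi(W^{(1)})=\sv_\chi(v)\,F_u^2/16F^2$ up to central terms.
\end{proof}

The integral \eqref{W1int} is unchanged by affine transformations of $u$. After moving a pole to infinity we can therefore take $u=x$ for Painlev\'e I, and $u=\log x$ for Painlev\'e III$_3$. In the second case we use the variables of \cite[Section 6]{BDM}. Thus $Q_0=x^{-2}(tx+H+x^{-1})$ and $s=\log t$, and the linear co-ordinates are
\begin{equation}\label{PIIItheta}
\theta_s=\int^q\frac{dx}{2x^2y},\qquad\theta_H=-2pqr-\int^q\frac{t\,dx}{2xy}.
\end{equation}
The quantum correction to the Pleba\'nski function found there is then
\begin{equation}\label{W1PIII}
W^{(1)}=\frac{1-tq^2}{48p^3q^4}+\frac{H\,(H+2tq+4p^2q^2r)}{24(H^2-4t)\,pq}.
\end{equation}

To verify \eqref{W1PI} and \eqref{W1PIII}, differentiate along the fibres using \eqref{PItheta} and \eqref{PIIItheta}. Write $\tau$ for $t$ or $s$ respectively, and $\Delta$ for $4t^3+27H^2$ or $H^2-4t$. In both cases one finds
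\[
\frac{\partial W^{(1)}}{\partial\theta_\tau}=\frac{F_u^2}{16F^2}-\frac1{24}\frac{\partial\log\Delta}{\partial\tau},\qquad\frac{\partial W^{(1)}}{\partial\theta_H}=-\frac1{24}\frac{\partial\log\Delta}{\partial H}.
\]
So these rational expressions differ from \eqref{W1int} by an affine function of $\theta$. Its linear part is the differential of $\log\Delta^{-1/24}$, the same function which Bridgeland and Del Monte obtain from the classical Pleba\'nski function along the zero section.

\end{document}
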